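\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\HS}{HS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Jacobian algebras of line arrangements]%
{The Hilbert functions of Jacobian algebras of line arrangements in $\mathbb P^2$}
\author{Claude}
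\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Hilbert functions occur for the Jacobian algebra $S/J$ of an arrangement of $n$ lines in $\PP^2$. Let $r$ be the least degree of a syzygy of $J$. We give the complete list for all $n$ and all $r\le n/2+1$, a range containing every arrangement whose logarithmic bundle is not stable. For instance, if $n>2r>0$ there are exactly $2^{r-1}$ Hilbert functions, and all of them occur over $\QQ$. With no restriction on $r$, we solve the problem up to a shift of degrees: every rank two vector bundle on $\PP^2$ has, after a twist, the cohomology table of the logarithmic bundle of a line arrangement. We also determine all possible graded Betti numbers when $n>(r+1)^2/4$, and, up to a shift, whenever the bundle is not stable.
\end{abstract}
\maketitle

\section{Introduction}

The Jacobian ideal of a line arrangement connects the combinatorics of the arrangement with commutative algebra and with vector bundles on the plane. Its numerical invariants have been bounded in many ways. In this paper we address the converse question of deciding which values actually occur.

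Let $K$ be a field of characteristic zero and let $S=K[x,y,z]$. An arrangement $\cA$ of $n$ distinct lines in $\PP^2$ is defined by a product $f$ of $n$ linear forms. Let $J=(f_x,f_y,f_z)$, let $D(\cA)$ be the module of syzygies of these three forms, and let $r=\mdr(\cA)$ be the least degree of a non-zero syzygy. The Hilbert function of $S/J$ carries the same information as that of $D(\cA)$. It determines $r$ and the total Tjurina number $\tau(\cA)$, and it detects whether $\cA$ is free. Our question is: {\it which functions are the Hilbert function of $S/J$ for an arrangement of $n$ lines?}

For reduced sets of points, the corresponding question was answered by Geramita, Maroscia and Roberts \cite{GMR}, who built the required sets one line at a time. For Jacobian ideals, the results known to us concern individual invariants or extremal cases. Martinov \cite{Mar} found the possible numbers of regions of a real arrangement, which is equivalent to finding the possible values of $\tau$. Du Plessis and Wall \cite{dPW} bounded $\tau$ in terms of $n$ and $r$ for all reduced curves, and these invariants were studied for arrangements in \cite{DIM}. Curves and arrangements with maximal $\tau$ are the subject of \cite{DS}, and the degrees of the first two syzygies are the subject of \cite{ADP}. One restriction that is special to arrangements is due to Schenck.

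\begin{theorem}[{\cite[Section 3]{Sch}}] \label{thm:reg}
If $\cA$ consists of $n$ lines that are not all concurrent, then $\reg D(\cA)\le n-2$.
\end{theorem}

We will see that, in a wide range, this is the {\it only} restriction on the Hilbert function beyond those that hold for every rank two vector bundle.

There is a complication that is absent for sets of points. One can put any number of points on a new line, but a new line of an arrangement has to pass through a prescribed number of the intersection points that are already present. As soon as this number exceeds two, the requirement is overdetermined. So the earlier lines have to be placed with the later ones in mind, and no unwanted concurrences may appear.

Section~\ref{sec:background} fixes notation and recalls the two exact sequences that we need. Section~\ref{sec:character} encodes the Hilbert function in a short sequence of integers, and describes how this sequence changes when a line with many intersection points is added.

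Section~\ref{sec:main} contains the construction and the main result, Theorem~\ref{thm:main}. It gives the following classification.

\begin{theorem} \label{thm:intro}
If $\cA$ is an arrangement of $n$ lines, then the Hilbert series of $S/J$ is
\begin{equation} \label{eq:intro}
\frac{1-3t^{n-1}+t^{n-1}\bigl(t^u+t^v+(1-t)(t^{k_1}+\dots+t^{k_m})\bigr)}{(1-t)^3},
\end{equation}
where $u=\mdr(\cA)$, $m\ge 0$, and
\begin{equation} \label{eq:adm}
0\le u\le v,\qquad v\le k_1\le\dots\le k_m\le n-2 \ \ (\text{if } m>0),\qquad u+v-m=n-1.
\end{equation}
Conversely, for any integers satisfying \eqref{eq:adm} and $u\le n/2+1$, there is an arrangement of $n$ lines, defined over $\QQ$, whose Jacobian algebra has Hilbert series \eqref{eq:intro}.
\end{theorem}

The bundle associated to $D(\cA)$ fails to be stable exactly when $2r\le n-1$, so the theorem covers all such arrangements. For $r>n/2+1$ our construction realizes many, but not all, of the sequences \eqref{eq:adm}, and we do not obtain the complete list for fixed $n$. However, if the number of lines may grow then there is no restriction at all. Every rank two bundle on $\PP^2$, stable or not, has the cohomology table of a line arrangement after a twist (Corollary~\ref{cor:shift}).

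In Section~\ref{sec:betti} we use basic double linkage to pass from Hilbert functions to graded Betti numbers. We find all minimal free resolutions, numerically, when $n>(r+1)^2/4$. We also show that every rank two bundle that is not stable has, after a twist, the Betti numbers of a line arrangement. Section~\ref{sec:examples} gives examples and states the case that remains open.

\section{Background} \label{sec:background}

We write $\mathfrak m=(x,y,z)$, and $\HS_M(t)$ for the Hilbert series of a graded $S$-module $M$. The line $z=0$ is denoted by $L_\infty$, and we use affine coordinates $x,y$ on its complement.

\begin{notation}
We grade $D(\cA)\subset S^3$ by the degree of the entries. From the exact sequence
\[
0\to D(\cA)(1-n)\to S(1-n)^3\to S\to S/J\to 0
\]
we get
\begin{equation} \label{eq:JD}
\HS_{S/J}(t)=\frac{1-3t^{n-1}}{(1-t)^3}+t^{n-1}\HS_{D(\cA)}(t).
\end{equation}
The sheaf $\cE_\cA$ associated to $D(\cA)$ is the {\it logarithmic bundle} of $\cA$. It is locally free of rank two with $c_1=1-n$, and $D(\cA)=H^0_*(\cE_\cA)$. In particular, the module and the sheaf have the same regularity.

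If $L_\infty\in\cA$, we identify $D(\cA)$ with the module of derivations $\theta$ of $S$ such that $\theta(z)=0$ and $\theta(\ell)\in(\ell)$ for each linear factor $\ell$ of $f$. This is possible because both modules are complements to the multiples of the Euler derivation in the module of all logarithmic derivations (see \cite[Chapter 4]{OT}).
\end{notation}

\begin{example} \label{ex:grid}
Let $\cA$ consist of $L_\infty$, $a$ horizontal lines $y=h_i$ and $b$ vertical lines $x=c_j$. Then $\prod_i(y-h_iz)\,\partial_y$ and $\prod_j(x-c_jz)\,\partial_x$ form a basis of $D(\cA)$. Thus $D(\cA)\cong S(-a)\oplus S(-b)$.
\end{example}

Our first tool describes the addition of a line.

\begin{theorem}[{\cite[Section 3]{Sch}}] \label{thm:schenck}
Let $\cA=\cA'\cup\{H\}$, where $\cA'$ is non-empty and $H\notin\cA'$. Let $n_H$ be the number of distinct points in which $H$ meets the lines of $\cA'$. Then there is an exact sequence
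\[
0\to\cE_{\cA'}(-1)\to\cE_\cA\to\cO_H(1-n_H)\to 0.
\]
\end{theorem}

The second tool goes back to Lazarsfeld and Rao \cite{LR}; see also \cite[Section 3.2]{Mig}.

\begin{proposition}[{\bf Basic Double Linkage}] \label{prop:BDL}
Let $I$ be the saturated ideal of a finite, possibly empty, subscheme of $\PP^2$. Let $F\in S$ and $G\in I$ be coprime forms of positive degrees $p$ and $q$, and put $I'=FI+(G)$. Then there is an exact sequence
\[
0\to S(-p-q)\xrightarrow{(G,\,-F)} I(-p)\oplus S(-q)\to I'\to 0.
\]
The ideal $I'$ is saturated and defines a scheme of degree $\deg I+pq$.
\end{proposition}

\section{The character of an arrangement} \label{sec:character}

We begin with a normal form for the Hilbert function of a rank two bundle. It plays the role that the numerical character of Gruson and Peskine \cite{GP} plays for points.

\begin{proposition} \label{prop:character}
Let $\cE$ be a rank two vector bundle on $\PP^2$ and let $M=H^0_*(\cE)$. There are unique integers $m\ge0$ and $u\le v\le k_1\le\dots\le k_m$ such that
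\begin{equation} \label{eq:char}
\HS_M(t)=\frac{t^u+t^v}{(1-t)^3}+\frac{t^{k_1}+\dots+t^{k_m}}{(1-t)^2}.
\end{equation}
Moreover, $u$ is the initial degree of $M$, $c_1(\cE)=m-u-v$, and $k_i\le\reg M$ for all $i$.
\end{proposition}

\begin{proof}
Let $\theta_1\in M$ be a non-zero element of least degree, say $u$. We first note that $M/S\theta_1$ is torsion-free. Indeed, suppose that $g\theta=h\theta_1$ with $g,h$ coprime forms. Then $\theta_1/g=\theta/h$ is regular outside a finite set, so it belongs to $M$. By the choice of $u$, the form $g$ is constant.

Let $\theta_2\in M\setminus S\theta_1$ be homogeneous of least degree, say $v$. By what we just showed, $\theta_1$ and $\theta_2$ are linearly independent over $S$. So we may choose coordinates such that they span the fiber of $\cE$ at $P=(0:0:1)$. The module $M/xM$ embeds in $H^0_*(\cE|_{x=0})$, on which $y$ acts injectively. Hence $x,y$ is an $M$-regular sequence. Put $\overline M=M/(x,y)M$ and $g_k=\dim_K[\overline M]_k$, so that
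\[
(1-t)^2\HS_M(t)=\sum_k g_kt^k .
\]

In degrees less than $v$, the module $M$ agrees with $S\theta_1$. Thus $g_k=0$ for $k<u$, and $g_k=1$ for $u\le k<v$. For $k\ge v$, evaluation at $P$ shows that $z^{k-u}\theta_1$ and $z^{k-v}\theta_2$ are independent in $\overline M$, so $g_k\ge2$. Finally, $\overline M$ is a $K[z]$-module of rank two with the same regularity as $M$, so $g_k=2$ for $k>\reg M$.

Listing each integer $k\ge v$ exactly $g_k-2$ times gives $k_1,\dots,k_m$ and proves \eqref{eq:char}. Uniqueness is clear, since all the integers can be read off from the $g_k$. The coefficient of $k$ in the Hilbert polynomial of $M$ is $c_1(\cE)+3$ by Riemann--Roch, and it is $3-u-v+m$ by \eqref{eq:char}.
\end{proof}

\begin{definition}
We call $(u,v;k_1,\dots,k_m)$ the {\it character} of $\cE$. The character of an arrangement $\cA$ is that of $\cE_\cA$. A sequence is {\it $n$-admissible} if it satisfies \eqref{eq:adm}.
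\end{definition}

\begin{corollary} \label{cor:necessary}
The character of an arrangement of $n$ lines is $n$-admissible.
\end{corollary}

\begin{proof}
If the lines are concurrent, the character is $(0,n-1)$ by Example~\ref{ex:grid}. Otherwise combine Proposition~\ref{prop:character} with Theorem~\ref{thm:reg}.
\end{proof}

In general, the sequence in Theorem~\ref{thm:schenck} is not exact on global sections. It is exact if the new line has enough intersection points.

\begin{lemma} \label{lem:add}
In the setting of Theorem~\ref{thm:schenck}, put $e=n_H-1$ and assume that $\reg D(\cA')<e$. Then
\[
\HS_{D(\cA)}(t)=t\cdot\HS_{D(\cA')}(t)+\frac{t^e}{(1-t)^2}
\qquad\text{and}\qquad \reg D(\cA)\le e .
\]
\end{lemma}

\begin{proof}
If $k<e$ then $H^0(\cO_H(k-e))=0$. If $k\ge e$ then $H^1(\cE_{\cA'}(k-1))=0$ by the assumption on the regularity. So every twist of the sequence is exact on global sections, which gives the formula. Both $\cE_{\cA'}(-1)$ and $\cO_H(-e)$ are $e$-regular, and hence so is $\cE_\cA$.
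\end{proof}

\section{Arrangements with a prescribed Hilbert function} \label{sec:main}

We will start from a grid and add one line for each $k_i$. The new lines come in parallel families, and each family cuts a corner off its own part of the grid. The vertical lines of the grid are shared out among the families. This allows us to move the families independently, which is what prevents unwanted concurrences.

\begin{notation} \label{not:blocks}
Let $(u,v;k_1,\dots,k_m)$ be $n$-admissible. Put
\[
a=u-m=n-1-v,\qquad b=v-m=n-1-u,\qquad \delta_i=n-2-k_i .
\]
Then $0\le a\le b$ and $n=a+b+m+1$. If $m>0$, we have
\[
a-1\ge\delta_1\ge\dots\ge\delta_m\ge0 .
\]

We cut $\{1,\dots,m\}$ into consecutive {\it blocks} $B_1,\dots,B_q$ as follows. The block that begins at the index $i$ is $\{i,i+1,\dots,i+s-1\}$, where $s$ is as large as possible subject to $i+s-1\le m$ and
\[
\delta_{i+j}\ge j\quad\text{for } 0\le j<s .
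\]
For the block $B_c$, let $s_c\ge1$ be its size, and let $w_c=\delta_i$, where $i$ is its first index. The maximality of $s_c$ gives
\begin{equation} \label{eq:blocks}
w_{c+1}\le s_c-1\qquad(1\le c<q).
\end{equation}
We call $w=w_1+\dots+w_q$ the {\it width} of the sequence.
\end{notation}

\begin{theorem} \label{thm:main}
An $n$-admissible sequence $(u,v;k_1,\dots,k_m)$ of width $w\le n-1-u$ is the character of an arrangement of $n$ lines defined over $\QQ$. The condition on the width holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $u\le n/2+1$;
\item $m=0$, or $k_m+m\le n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Notation~\ref{not:blocks}, so the assumption is $w\le b$.

\medskip
\noindent{\it Step 1: the lines.}
Take $L_\infty$ and the $a$ horizontal lines $y=0,1,\dots,a-1$. For each block $B_c=\{i,\dots,i+s_c-1\}$, introduce two parameters $\beta_c,\gamma_c$ and a {\it family} consisting of the $w_c$ vertical lines
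\[
x=\beta_c+\gamma_c\,l\qquad(l=0,1,\dots,w_c-1)
\]
and the $s_c$ slanted lines
\[
H_{i+j}\colon\quad x=\beta_c+\gamma_c(\rho_{i+j}-1-y),\qquad\text{where } \rho_{i+j}=\delta_{i+j}-j\quad(0\le j<s_c).
\]
Within a block, the integers $\rho_{i+j}$ are strictly decreasing and lie between $0$ and $w_c$. In particular, the slanted lines of a family are distinct and parallel.

Finally, take $b-w$ further vertical lines $x=\beta$, each with its own parameter $\beta$. We regard each of these as a family with one member. Altogether we have $1+a+b+m=n$ lines.

\medskip
\noindent{\it Step 2: the choice of parameters.}
For general values of the parameters, the lines are distinct and the $\gamma_c$ are distinct and non-zero. We claim that, in addition, three of the lines have a common affine point only if they are a horizontal line together with a vertical line and a slanted line of one family.

Indeed, suppose that some family contributes exactly one of the three lines. The other two have at most one common affine point, and this point does not depend on the parameter $\beta$ of that family. Varying $\beta$ translates the first line horizontally, so in general that line misses the point. If no family contributes exactly one line, then either all three lines are horizontal, or all three belong to one family, or one is horizontal and two belong to one family. Except in the case named in the claim, two of the three lines are then parallel. This proves the claim.

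We have imposed finitely many non-empty open conditions, so we may fix rational values of the parameters that satisfy all of them.

\medskip
\noindent{\it Step 3: counting intersection points.}
Let $\cA_0$ consist of $L_\infty$ and all horizontal and vertical lines, and let $\cA_i=\cA_{i-1}\cup\{H_i\}$. For a point $P$ in which $H_i$ meets $\cA_{i-1}$, let $\mu_P$ be the number of lines of $\cA_{i-1}$ through $P$. We claim that
\begin{equation} \label{eq:deficit}
\sum_P(\mu_P-1)=\delta_i .
\end{equation}
Suppose that $i$ lies in $B_c$ and is preceded by $j$ indices of $B_c$. The point of $H_i$ at infinity lies on $L_\infty$ and on the $j$ earlier slanted lines of its family, so it contributes $j$.

By Step 2, an affine point contributes only if it is the intersection of a horizontal line $y=h$ with a vertical line $x=\beta_c+\gamma_cl$ of the same family, and then it contributes $1$. Such a point lies on $H_i$ if and only if $h+l=\rho_i-1$. Since $0\le\rho_i\le w_c<a$, there are exactly $\rho_i$ solutions with $0\le h<a$ and $0\le l<w_c$. The total is $j+\rho_i=\delta_i$, as claimed.

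\medskip
\noindent{\it Step 4: the Hilbert series.}
The arrangement $\cA_{i-1}$ has $a+b+i$ lines. By \eqref{eq:deficit}, $H_i$ meets it in $e_i+1$ points, where
\[
e_i=a+b+i-1-\delta_i=k_i-m+i .
\]
Since $v\le k_1\le\dots\le k_m$, we have $b<e_1<\dots<e_m$. By Example~\ref{ex:grid}, $D(\cA_0)\cong S(-a)\oplus S(-b)$ has regularity $b$. Hence Lemma~\ref{lem:add} applies at each step, and we obtain
\[
\HS_{D(\cA_m)}(t)=\frac{t^{m}(t^a+t^b)}{(1-t)^3}+\sum_{i=1}^m\frac{t^{m-i}\,t^{e_i}}{(1-t)^2}
=\frac{t^u+t^v}{(1-t)^3}+\sum_{i=1}^m\frac{t^{k_i}}{(1-t)^2}.
\]
Thus $\cA_m$ has the required character.

\medskip
\noindent{\it Step 5: the width.}
If $m=0$ then $w=0$. If there is only one block then $w=\delta_1<a\le b$. This settles (b), because $k_m+m\le n-1$ means $\delta_m\ge m-1$, which forces $q=1$.

In case (a) we may now assume $q\ge2$. By \eqref{eq:blocks},
\[
w\le(a-1)+\sum_{c<q}(s_c-1)\le(a-1)+(m-1)-(q-1)\le u-3 .
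\]
The assumption $2u\le n+2$ says exactly that $u-3\le n-1-u$.
\end{proof}

Theorem~\ref{thm:intro} follows from Corollary~\ref{cor:necessary}, Theorem~\ref{thm:main}(a) and Equation \eqref{eq:JD}. When the bundle is not stable, the classification takes a simple form.

\begin{corollary} \label{cor:count}
Let $r\ge1$ and $n\ge2r+1$. The Hilbert functions of Jacobian algebras of arrangements of $n$ lines with $\mdr=r$ are in bijection with the subsets $\Lambda$ of $\{1,\dots,r-1\}$. The Tjurina number corresponding to $\Lambda$ is
\[
\tau=(n-1)^2-r(n-1-r)-\sum_{\lambda\in\Lambda}\lambda .
\]
In particular, there are exactly $2^{r-1}$ such Hilbert functions, and $(n-1)^2-r(n-1-r)-\tau$ takes exactly the values $0,1,\dots,\binom r2$.
\end{corollary}

\begin{proof}
For an $n$-admissible sequence with $u=r$ we have $v=n-1-r+m$, so the inequality $u\le v$ is automatic. Put $\lambda_i=k_i-v+i$. The remaining conditions in \eqref{eq:adm} become $1\le\lambda_1<\dots<\lambda_m\le r-1$. With Theorem~\ref{thm:intro}, this gives the bijection.

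The number $\tau$ is the eventual value of the Hilbert function, so we may compute it on the arrangement constructed above. A point of multiplicity $\mu$ contributes $(\mu-1)^2$. Hence $\tau(\cA_0)=a^2+ab+b^2$, and adding $H_i$ raises $\tau$ by
\[
\sum_P(2\mu_P-1)=a+b+i+\delta_i=2a+b+2i-1-\lambda_i .
\]
Summing, we get $\tau=(a+b+m)^2-(a+m)b-\sum_i\lambda_i$, as stated.
\end{proof}

We now drop the restriction on $r$.

\begin{corollary} \label{cor:shift}
Let $\cE$ be any rank two vector bundle on $\PP^2$. For every $N\gg0$ there is a line arrangement $\cA$, defined over $\QQ$, such that
\[
h^i(\cE_\cA(k))=h^i(\cE(k-N))\qquad\text{for all $i$ and $k$.}
\]
Consequently, if $J'$ is the Jacobian ideal of any reduced plane curve, then the Hilbert function of $H^0_{\mathfrak m}(S/J')$ is, up to a shift, that of $H^0_{\mathfrak m}(S/J)$ for a line arrangement over $\QQ$.
\end{corollary}

\begin{proof}
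Let $(u,v;k_1,\dots,k_m)$ be the character of $\cE$. The character of $\cE(-N)$ is obtained by adding $N$ to each entry. Put $n=u+v+2N-m+1$. Take $N\ge-u$ if $m=0$, and $N\ge k_m+2m-u-v$ otherwise. Then the character of $\cE(-N)$ is $n$-admissible and satisfies condition (b) of Theorem~\ref{thm:main}. So we obtain $\cA$ for which the equality holds when $i=0$.

The two bundles then have the same first Chern class and the same Hilbert polynomial. Serre duality gives the equality for $i=2$, and the Euler characteristic gives it for $i=1$. The last assertion follows because $H^0_{\mathfrak m}(S/J')$ is, up to a shift, the module $H^1_*$ of the syzygy bundle of the three partial derivatives (see \cite{Ser}).
\end{proof}

\section{Graded Betti numbers} \label{sec:betti}

Assume that the lines of $\cA$ are not all concurrent. The module $D(\cA)$ has depth at least two, so its minimal free resolution has the form
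\begin{equation} \label{eq:res}
0\to\bigoplus_{i=1}^kS(-e_i)\to S(-r)\oplus\bigoplus_{i=0}^kS(-d_i)\to D(\cA)\to0,
\end{equation}
where we order the degrees so that $r\le d_0\le\dots\le d_k$ and $e_1\le\dots\le e_k$. These integers satisfy
\begin{equation} \label{eq:bettiadm}
r\ge1,\qquad d_i<e_i\le n-1\quad(1\le i\le k),\qquad r+\sum_{i=0}^kd_i-\sum_{i=1}^ke_i=n-1 .
\end{equation}
The equality computes $c_1$, and $e_i\le n-1$ follows from Theorem~\ref{thm:reg}.

The inequality $d_i<e_i$ holds for every rank two bundle (compare \cite{BS}). Indeed, the quotient by a generator of least degree is torsion-free of rank one, as we saw in the proof of Proposition~\ref{prop:character}. If $e_i\le d_i$, there would be $i$ independent relations among its first $i$ generators, which is impossible.

We will prove a converse in two ranges.

\begin{theorem} \label{thm:betti}
Let $n$, $r\le d_0\le\dots\le d_k$ and $e_1\le\dots\le e_k$ be integers satisfying \eqref{eq:bettiadm}. Assume that one of the following holds:
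\begin{enumerate}[label=(\roman*)]
\item $n>(r+1)^2/4$;
\item $2r\le n$ and $d_k+\sum_{i=1}^k(e_i-d_i)\le n-1$.
\end{enumerate}
Then there is an arrangement $\cA$ of $n$ lines, defined over $\QQ$, such that \eqref{eq:res} is the minimal free resolution of $D(\cA)$.
\end{theorem}

The proof needs two lemmas. The first is a form of the sequence that Faenzi and Vall\`es \cite{FV} attach to a multiple point of an arrangement; see also \cite[Lemma 2.3]{AAS}. We include the argument for the version that we use.

\begin{lemma} \label{lem:pencil}
Let $\cA$ consist of $L_\infty$, $b$ vertical lines, and a set $\cP$ of $r$ non-vertical affine lines. Let $W$ be the set of affine points that lie on at least two lines of $\cP$ and on no vertical line of $\cA$. Assume that each point of $W$ lies on exactly two lines of $\cP$. Then there is an exact sequence
\[
0\to S(-r)\to D(\cA)\to I_W(-b)\to0 .
\]
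\end{lemma}

\begin{proof}
Let $g$ be the product of the forms defining the vertical lines, and write the lines of $\cP$ as $\ell=y-s_\ell x-c_\ell z$. The elements of $D(\cA)$ are the derivations $gh\,\partial_x+q\,\partial_y$ such that
\begin{equation} \label{eq:cong}
q\equiv s_\ell\,gh\pmod\ell\qquad\text{for all }\ell\in\cP .
\end{equation}
Send such a derivation to $h$. The kernel is generated by $(\prod_{\ell\in\cP}\ell)\,\partial_y$. At a point of $W$ two different slopes occur and $g$ does not vanish, so \eqref{eq:cong} forces $h\in I_W$.

Conversely, let $h\in I_W$ be a form, and let $C$ be the union of the lines of $\cP$. We check that the sections $s_\ell gh$ on these lines glue to a section of $\cO_C(b+\deg h)$. At a singular point of $C$ at infinity, all the slopes involved are equal. At a point $(\alpha,\beta)$ on a vertical line of $\cA$, the form $(y-\beta z)gh/(x-\alpha z)$ restricts to $s_\ell gh$ on each line of $\cP$ through the point. Every other singular point of $C$ is a node in $W$, and there both sections vanish. Since $H^1_*(\cO_{\PP^2})=0$, the glued section is the restriction of a form $q$, and this form satisfies \eqref{eq:cong}.
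\end{proof}

\begin{lemma} \label{lem:links}
In the setting of Lemma~\ref{lem:pencil}, let $\cP$ be the disjoint union of non-empty sets $U_0,\dots,U_k$, and put $\cP_i=U_0\cup\dots\cup U_i$. Assume that there are sets $R_i\subsetneq T_i\subseteq\cP_{i-1}$, for $1\le i\le k$, such that
\begin{enumerate}[label=(\alph*)]
\item the pairs of lines that meet in a point of $W$ are exactly the pairs $\{\ell,\ell'\}$ with $\ell\in U_i$ and $\ell'\in\cP_{i-1}\setminus R_i$ for some $i\ge1$;
\item no two lines of $T_i$ meet in a point of $W$.
\end{enumerate}
Then the minimal generators of $I_W$ have degrees $r-|U_0|$ and $r-|R_i|-|U_i|$, and the minimal relations have degrees $r-|R_i|$, for $1\le i\le k$.
\end{lemma}

\begin{proof}
Let $W_i$ be the set of points of $W$ lying on two lines of $\cP_i$. Then $W_0=\emptyset$ and $W_k=W$. Let $F_i$ and $G_i$ be the products of the linear forms in $U_i$ and in $\cP_{i-1}\setminus R_i$, respectively. By (b), the product over $\cP_{i-1}\setminus T_i$ vanishes on $W_{i-1}$. Since $G_i$ is a proper multiple of this product, we have $G_i\in\mathfrak m I_{W_{i-1}}$.

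By (a), the ideal $F_iI_{W_{i-1}}+(G_i)$ is contained in $I_{W_i}$. By Proposition~\ref{prop:BDL}, it is saturated of degree $|W_{i-1}|+\deg F_i\deg G_i=|W_i|$. So the two ideals are equal. Because $G_i\in\mathfrak mI_{W_{i-1}}$, the mapping cone obtained from Proposition~\ref{prop:BDL} is minimal.

Thus the $i$-th step raises all earlier degrees by $|U_i|$, adds a generator of degree $|\cP_{i-1}|-|R_i|$, and adds a relation of degree $|\cP_i|-|R_i|$. Starting from $I_{W_0}=S$, we obtain the stated degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
If $k=0$, use Example~\ref{ex:grid}. Let $k\ge1$, and put
\[
b=n-1-r,\qquad\kappa_i=n-1-d_i,\qquad\sigma_i=n-1-e_i,\qquad p_i=e_i-d_i=\kappa_i-\sigma_i .
\]
By \eqref{eq:bettiadm}, we have $0\le\sigma_i<\kappa_i\le\kappa_{i-1}$ for $i\ge1$, and $\kappa_0+p_1+\dots+p_k=r$.

It suffices to find an arrangement as in Lemma~\ref{lem:links} with $b$ vertical lines and
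\[
|U_0|=\kappa_0,\qquad|U_i|=p_i,\qquad|R_i|=\sigma_i .
\]
Indeed, $I_W(-b)$ then has generators of degrees $d_0,\dots,d_k$ and relations of degrees $e_1,\dots,e_k$. Lemma~\ref{lem:pencil} and the horseshoe lemma give a resolution of the form \eqref{eq:res}, and it is minimal because $e_i>r$.

\smallskip
Assume (i). Here we pass lines of a pencil through selected nodes, as in \cite{Mar}. Let $U_i$ consist of lines of slope $i$ with general rational intercepts. Then different pairs of non-parallel lines of $\cP$ meet in points with different $x$-coordinates. Choose $R_i\subsetneq T_i=U_0$ of size $\sigma_i$, and draw the vertical line through $\ell\cap\ell'$ for all $\ell\in U_i$, $\ell'\in R_i$ and $i\ge1$. The number of vertical lines used is
\[
\sum_{i=1}^k\sigma_ip_i\le(\kappa_0-1)(r-\kappa_0)\le\left\lfloor\frac{(r-1)^2}{4}\right\rfloor
=\left\lfloor\frac{(r+1)^2}{4}\right\rfloor-r\le b .
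\]
Add general rational vertical lines until there are $b$ of them. Then conditions (a) and (b) of Lemma~\ref{lem:links} hold.

\smallskip
Assume (ii). Put $\nu_i=\kappa_i-(p_1+\dots+p_i)$ for $0\le i\le k$. Then $\nu_i-\nu_{i-1}=\sigma_i-\kappa_{i-1}<0$, and $\nu_k\ge0$ by assumption. Cut $\{1,\dots,r\}$, from left to right, into intervals
\[
V_k,\ A_k,\ V_{k-1},\ A_{k-1},\ \dots,\ V_1,\ A_1,\ V_0,
\]
where $|A_i|=p_i$, $|V_k|=\nu_k$, and $|V_i|=\nu_i-\nu_{i+1}$ for $i<k$. Let $U_0$ consist of the lines $y=\beta$ with $\beta\in V_0\cup\dots\cup V_k$. For $i\ge1$, let $U_i$ consist of the lines $x+y=\alpha$ with $\alpha\in A_i$. Take the vertical lines $x=1,2,\dots,b$.

The lines $x+y=\alpha$ and $y=\beta$ meet where $x=\alpha-\beta$. Since $b\ge r-1$, this point belongs to $W$ if and only if $\alpha<\beta$. Let $Y_i$ be the set of the $\nu_i$ lowest lines of $U_0$. Then a line of $U_i$ meets a line $\ell'$ of $U_0$ in a point of $W$ if and only if $\ell'\notin Y_i$. Hence the sets
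\[
R_i=Y_i\cup U_1\cup\dots\cup U_{i-1},\qquad T_i=Y_{i-1}\cup U_1\cup\dots\cup U_{i-1}
\]
satisfy (a) and (b), and $|R_i|=\kappa_i-p_i=\sigma_i$.
\end{proof}

\begin{corollary}
Let $\cE$ be a rank two vector bundle on $\PP^2$ that is not stable. For every $N\gg0$ there is a line arrangement $\cA$, defined over $\QQ$, such that $D(\cA)$ and $H^0_*(\cE)(-N)$ have the same graded Betti numbers.
\end{corollary}

\begin{proof}
Write the resolution of $H^0_*(\cE)(-N)$ as in \eqref{eq:res}, and put $n=1-c_1(\cE(-N))$. Since $\cE$ is not stable, $2r\le n-1$. Increasing $N$ by one increases $r$, the $d_i$ and the $e_i$ by one, and it increases $n$ by two. So \eqref{eq:bettiadm} and condition (ii) of Theorem~\ref{thm:betti} hold for $N\gg0$.
\end{proof}

\section{Examples and the remaining case} \label{sec:examples}

We first illustrate the construction on a sequence that is not covered by (a) or (b) of Theorem~\ref{thm:main}, but still has small enough width.

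\begin{example}
Let $n=11$ and consider $(7,7;7,8,8,8)$. Here $a=b=3$ and $(\delta_i)=(2,1,1,1)$. The blocks are $\{1,2\}$ and $\{3,4\}$, so $w=2+1=3$. The values $(\beta_1,\gamma_1)=(0,1)$ and $(\beta_2,\gamma_2)=(20,3)$ are sufficiently general, and they give
\begin{align*}
f={}&z\cdot y(y-z)(y-2z)\cdot x(x-z)(x-20z)\\
&\cdot(x+y-z)(x+y+z)(x+3y-20z)(x+3y-17z).
\end{align*}
The last four lines meet their predecessors in $5$, $7$, $8$ and $9$ points, respectively. Thus
\[
\HS_{D(\cA)}(t)=\frac{3t^7+2t^8-3t^9}{(1-t)^3}.
\]
There are two quadruple points, five triple points and $28$ double points, so $\tau=66$.
\end{example}

\begin{example}
The condition on the width is not necessary. For $n=10$, the sequence $(7,7;7,7,7,7,7)$ has $a=b=2$, $(\delta_i)=(1,1,1,1,1)$ and $w=3$. Start with the grid of Example~\ref{ex:grid} for $a=b=2$, and five times in succession add a general line through a double point. By Lemma~\ref{lem:add}, the result has the given character.
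\end{example}

Finally, we count the $n$-admissible sequences. There is one with $a=0$. For $a\ge1$, one chooses $m\le n-1-2a$ and a non-increasing sequence of $m$ integers between $0$ and $a-1$. This can be done in $\binom{n-1-a}{a}$ ways. So the total is the Fibonacci number $F_n$, where $F_1=F_2=1$. By Corollary~\ref{cor:necessary}, arrangements of $n$ lines have at most $F_n$ different Hilbert functions.

\begin{problem}
Is every $n$-admissible sequence with $u>n/2+1$ the character of an arrangement of $n$ lines? Equivalently, are there exactly $F_n$ Hilbert functions of Jacobian algebras of arrangements of $n$ lines?
\end{problem}

\end{document}
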